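\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{note}{Note}

\begin{document}
\parskip \smallskipamount

\title{On subsets of the square grid avoiding rhombi, squares and kites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C10, 05D40, 11B25}
\keywords{rhombus-free sets, tilted squares, isosceles triangles, deletion method.}

\begin{abstract}
We construct $\Omega(n^{3/2})$ points in $[n]^2$ with no rhombus, and $\Omega(n^{5/3})$ points with no square in any orientation. The best previous exponents were $4/3$ and $3/2$, and the second result confirms a prediction of J\'anosik, N\'ador, Nagy and Simon. Further, we show that for some $c>0$ there are $\Omega(n^{1+c})$ points in $[n]^2$ in which no two isosceles triangles share a base. This is a weak form of a possibility raised by Erd\H{o}s in 1973. Its proof applies the deletion method inside a random set built to contain few such configurations. We also improve Korsky's bound for sets with no isosceles right triangle.
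\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the early 1970s, Erd\H{o}s and Graham (see \cite{Erd,AS}) raised the following question: how large can a subset of the $n\times n$ grid be if it does not contain the four vertices of a square? The answer is $o(n^2)$ by the theorem of Furstenberg and Katznelson~\cite{FK} (see also \cite{Sol}). If only axis-parallel squares are forbidden, then Behrend's construction~\cite{Beh} gives sets of size $n^{2-o(1)}$. When the forbidden figure may be rotated, however, the known upper and lower bounds are a power of $n$ apart. The same is true for rhombi, for isosceles triangles and for isosceles right triangles, and these problems have received much recent attention \cite{CEWW,CFR,JNNS,KS,Kor}. We refer to J\'anosik, N\'ador, Nagy and Simon~\cite{JNNS} for a survey.

A \emph{rhombus} consists of four distinct points $a,b,c,d$ with $|a-b|=|b-c|=|c-d|=|d-a|$. The authors of \cite{JNNS} studied the maximum size $f_{\mathrm{rh}}(n)$ of a subset of $[n]^2$ containing no rhombus. We will prove the following bound by an explicit construction.

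\begin{theorem}
\label{thm:rhombus}
We have $f_{\mathrm{rh}}(n)\ge (2^{-1/2}-o(1))\,n^{3/2}$.
\end{theorem}

It was shown in \cite{JNNS} that $f_{\mathrm{rh}}(n)=\Omega(n^{4/3}(\log n)^{-1/3})$. Subsequently, Clemen, F\"uhrer and Roche-Newton~\cite[Theorem~2]{CFR} found rhombus-free subsets of size $\Omega(N^{2/3})$ in a general class of $N$-point sets, which corresponds to $\Omega(n^{4/3})$ for the grid. Theorem~\ref{thm:rhombus} improves both bounds by a power of $n$.

Next, let $f_{\mathrm{sq}}(n)$ be the maximum size of a subset of $[n]^2$ with no square in any orientation. J\'anosik, N\'ador, Nagy and Simon~\cite{JNNS} combined Sidon sets with Behrend's construction to show that $f_{\mathrm{sq}}(n)\ge n^{3/2-o(1)}$. They conjectured, without proposing an exponent, that this could be improved significantly. Our second result confirms this.

\begin{theorem}
\label{thm:square}
We have $f_{\mathrm{sq}}(n)=\Omega(n^{5/3})$.
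\end{theorem}

The same approach applies to the maximum size $f_{\mathrm{rt}}(n)$ of a subset of $[n]^2$ with no isosceles right triangle, a problem discussed in Green's list~\cite{Gre}. K\'arolyi and Solymosi~\cite{KS} obtained a lower bound with exponent $1.317\ldots$, and Korsky~\cite[Theorem~1.2]{Kor} recently raised the exponent to $2\log_5 3=1.365\ldots$. A different choice of digits in his argument gives the following.

\begin{theorem}
\label{thm:right}
We have $f_{\mathrm{rt}}(n)\ge n^{\log_5 10-o(1)}$, where $\log_5 10=1.430\ldots$.
\end{theorem}

Erd\H{o}s~\cite[p.~120]{Erd} (see also \cite{Kor}) speculated that $[n]^2$ might contain $n^{1+c}$ points with no isosceles triangle, for some $c>0$. Charton, Ellenberg, Wagner and Williamson~\cite{CEWW} found $\Omega(n/\sqrt{\log n})$ such points, and Korsky~\cite[Theorem~1.1]{Kor} found $\Omega(n)$. No superlinear bound is known. We show that the growth envisaged by Erd\H{o}s does occur if each pair of points is allowed to be the base of one isosceles triangle. Say that four distinct points $x,x',y,z$ form a \emph{kite} if
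\[
|x-y|=|x-z|\qquad\text{and}\qquad |x'-y|=|x'-z|.
\]
This includes non-convex kites, and those in which $x$ is the midpoint of $y$ and $z$. Let $f_{\mathrm{kite}}(n)$ be the maximum size of a kite-free subset of $[n]^2$.

\begin{theorem}
\label{thm:kite}
There is a constant $c>0$ such that $f_{\mathrm{kite}}(n)=\Omega(n^{1+c})$. That is, there are $\Omega(n^{1+c})$ points in $[n]^2$ such that the perpendicular bisector of any two contains at most one of the others.
\end{theorem}

Kites with axis-parallel diagonals were treated in \cite{JNNS}. For arbitrary kites, the best previous bound that we know of is $\Omega(n)$, which follows for instance from Korsky's theorem. Our constant $c$ is effective but very small.

In the other direction, every square is a rhombus and every rhombus is a kite. Hence a result of Prendiville~\cite{Pre} gives
\begin{equation}
\label{eqn:upper}
f_{\mathrm{kite}}(n)\le f_{\mathrm{rh}}(n)\le f_{\mathrm{sq}}(n)=O\big(n^2/(\log\log n)^{c'}\big)
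\end{equation}
for some $c'>0$. We do not improve this bound, and we do not determine the exponent of any of these functions.

\subsection{Methods}

The grid contains $\Theta(n^4)$ squares, $O(n^4\log n)$ rhombi and $\Theta(n^5)$ kites. Sampling points at random and deleting one from each surviving configuration therefore gives the exponents $4/3$, $4/3$ and $1$, respectively. To do better, we pass to a subset of the grid in which the configuration is absent, or is much rarer than the density of the subset would predict.

\subsubsection{Rhombi}

The vertices of a rhombus satisfy the linear equation $a+c=b+d$. If we store a label in the leading digits of each point, then the labels satisfy the same equation. We label a point by the value of a quadratic form at its residue modulo a prime $p$. The form is chosen so that the resulting equation is incompatible with perpendicular diagonals, unless all four vertices are congruent modulo $p$. Quadratic labels of this kind go back to the Sidon sets of Erd\H{o}s and Tur\'an~\cite{ET}, and Korsky~\cite{Kor} labels residue classes to exclude three-term progressions.

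\subsubsection{Squares and isosceles right triangles}

Korsky~\cite{Kor} observed that isosceles right triangles reduce modulo the Gaussian prime $2-i$ to three-term progressions over $\F_5$. In the same way, squares reduce to four-term progressions. We exclude the latter with a sum of norm forms, and the former with the method of Salem and Spencer~\cite{SS}, using a peeling order as in \cite{KS}.

\subsubsection{Kites}

We count kites according to the direction of their axis and then apply the deletion method, as Ghosal, Goenka and Keevash~\cite{GGK} did for isosceles trapezia. The directions of height greater than $H$ account for only $O(n^5/H)$ kites, so the task is to suppress the kites in polynomially many directions at once. A kite projects along its axis to a three-term progression, which suggests Behrend's construction; we use it in the torus form due to Green and Wolf~\cite{GW}. The main observation is that fixing the Gram matrix of two vectors places each of their linear combinations on a sphere. Thus one condition deals with a whole range of heights. This condition makes kites of other heights more frequent, and we compensate by combining boundedly many conditions of rapidly changing dimensions.

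\subsection{Organisation}
Theorem~\ref{thm:rhombus} is proved in Section~\ref{sec:rhombus}, Theorems~\ref{thm:square} and~\ref{thm:right} in Section~\ref{sec:square}, and Theorem~\ref{thm:kite} in Section~\ref{sec:kite}. These sections can be read independently. Section~\ref{sec:conclusion} lists some open problems.

\begin{note}
For $v=(v_1,v_2)$ we write $v^\perp=(-v_2,v_1)$. The notation $A\lesssim B$ means $A=O(B)$.
\end{note}

\section{Avoiding rhombi}
\label{sec:rhombus}

Throughout this section, $p$ is a prime with $p\equiv3\pmod 8$, so that neither $-1$ nor $2$ is a square modulo $p$. Define
\[
q(x_1,x_2)=x_1^2+2x_1x_2-x_2^2.
\]

\begin{lemma}
\label{lem:form}
If $u,v\in\F_p^2$ satisfy $u\cdot v=0$ and $q(u)=q(v)$, then $u=v=0$.
\end{lemma}

\begin{proof}
Since $q(x_1,x_2)=(x_1+x_2)^2-2x_2^2$ and $2$ is not a square, $q$ vanishes only at the origin. Thus $u=0$ implies $v=0$. Suppose that $u\ne0$. Then $u\cdot v=0$ gives $v=\tau u^\perp$ for some $\tau\in\F_p$. As $q(u^\perp)=-q(u)$, we obtain $q(u)=q(v)=-\tau^2q(u)$. Hence $\tau^2=-1$, which is impossible.
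\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rhombus}]
By the prime number theorem for arithmetic progressions, we may choose $p$ with $2p^2\le n$ and $p=(1-o(1))\sqrt{n/2}$. Let
\[
A=\big\{(t,\;s+2pr):\ t\in[n],\ s,r\in\{0,\dots,p-1\},\ r\equiv q(t,s)\pmod p\big\}.
\]
Then $|A|=np$ and $A+(0,1)\subseteq[n]^2$, so it suffices to show that $A$ has no rhombus. For $x\in A$, write $s_x$ and $r_x$ for the two digits of its second coordinate. The point $(t,s+2pr)$ is congruent to $(t,s)$ modulo $p$, so $r_x\equiv q(x)\pmod p$. In particular, the residue of $x$ modulo $p$ determines its second coordinate.

Suppose that $a,b,c,d\in A$ are the consecutive vertices of a rhombus. Then $a+c=b+d$, and the diagonals $u=a-c$ and $v=b-d$ are nonzero and perpendicular. Comparing second coordinates in $a+c=b+d$ gives
\[
s_a+s_c-s_b-s_d=-2p\,(r_a+r_c-r_b-r_d).
\]
The left-hand side has absolute value less than $2p$, so both sides vanish. Therefore
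\[
q(a)+q(c)\equiv q(b)+q(d)\pmod p.
\]
Now $2q(a)+2q(c)=q(a+c)+q(u)$ and $2q(b)+2q(d)=q(b+d)+q(v)$, so $q(u)\equiv q(v)\pmod p$. By Lemma~\ref{lem:form}, we have $u\equiv v\equiv0\pmod p$. Since $2(a-b)=u-v$ and $p$ is odd, all four vertices are congruent modulo $p$. Thus they have the same second coordinate. But then $u$ and $v$ are nonzero horizontal vectors, and cannot be perpendicular.
\end{proof}

\section{Avoiding squares and isosceles right triangles}
\label{sec:square}

We identify $\Z^2$ with $\Z[i]$, and put $P_3=\{0,1,i\}$ and $P_4=\{0,1,i,1+i\}$. For $r\in\{3,4\}$, a \emph{$P_r$-pattern} in $\Z[i]^k$ is a family $(z_\lambda)_{\lambda\in P_r}$ such that
\begin{equation}
\label{eqn:pattern}
z_\lambda=(1-\lambda)z_0+\lambda z_1\qquad\text{for all }\lambda\in P_r.
\end{equation}
When $k=1$, the vertices of any isosceles right triangle can be labelled as a nonconstant $P_3$-pattern, and those of any square as a nonconstant $P_4$-pattern.

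\subsection{A reduction to progressions}

For $r=3$, the following lemma is implicit in \cite[Section~3]{Kor}. Korsky's argument works equally well for $r=4$, and we give the details.

\begin{lemma}
\label{lem:transfer}
Let $r\in\{3,4\}$, and suppose that a nonempty set $S\subseteq\F_5^k$ contains no nonconstant $r$-term arithmetic progression. Then $[n]^2$ has a subset of size $\Omega_k(n^{(2/k)\log_5|S|})$ with no nonconstant $P_r$-pattern.
\end{lemma}

\begin{proof}
Let $\pi=2-i$. Then $\Z[i]/(\pi)=\F_5$, and $0,1,i,1+i$ reduce to $0,1,2,3$. Regard $S$ as a subset of $\{0,\dots,4\}^k$, and for $m\ge0$ let
\[
W_m=\Big\{\sum_{j=0}^{m-1}\pi^js_j:\ s_0,\dots,s_{m-1}\in S\Big\}\subseteq\Z[i]^k.
\]
The digits $s_j$ can be recovered one at a time by reducing modulo $\pi$, so $|W_m|=|S|^m$.

We claim that every $P_r$-pattern in $W_m$ is constant. This is clear for $m=0$. For $m\ge1$, a pattern $(z_\lambda)$ reduces modulo $\pi$ to an $r$-term progression in $S$, so all its members have the same digit $s_0$. Then $((z_\lambda-s_0)/\pi)$ is a pattern in $W_{m-1}$, and the claim follows by induction.

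Every coordinate of a vector in $W_m$ has modulus at most $R=4\cdot5^{m/2}$. Let $M=\lceil4R\rceil$, and define $L:\Z[i]^k\to\Z[i]$ by $L(e)=\sum_{j=1}^kM^{j-1}e_j$. If $L(e)=0$ and $|e_j|<M$ for all $j$, then $M$ divides $e_1$, so $e_1=0$; repeating this gives $e=0$. Hence $L$ is injective on $W_m$. Moreover, suppose that $z_\lambda\in W_m$ and that $(L(z_\lambda))$ is a pattern. Then $z_\lambda-(1-\lambda)z_0-\lambda z_1$ lies in the kernel of $L$, and its coordinates have modulus at most $(2+\sqrt2)R<M$. So \eqref{eqn:pattern} holds, and the pattern is constant.

Finally, the elements of $L(W_m)$ have modulus at most $M^k$, so a translate of $L(W_m)$ lies in $[n]^2$ whenever $2M^k+1\le n$. For large $n$, the largest such $m$ satisfies $5^{mk/2}=\Omega_k(n)$, and the bound follows.
\end{proof}

\subsection{Squares}

Algebraic constructions of large subsets of $\F_q^k$ without long progressions were given by Lin and Wolf~\cite{LW}. We use one based on the familiar fact that a norm form has no nontrivial zero.

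\begin{proof}[Proof of Theorem~\ref{thm:square}]
Identify $\F_5^6$ with $\F_{125}\times\F_{25}\times\F_5$. Let $N_3:\F_{125}\to\F_5$ and $N_2:\F_{25}\to\F_5$ be the norm maps. These are homogeneous polynomials over $\F_5$, of degrees $3$ and $2$, which vanish only at $0$. Let
\[
S=\{(x,y,t):\ t=N_3(x)+N_2(y)\},
\]
so that $|S|=5^5$. Suppose that $(x,y,t)+\lambda(x',y',t')\in S$ for $\lambda=0,1,2,3$. Then
\[
N_3(x+\lambda x')+N_2(y+\lambda y')-(t+\lambda t')
\]
is a polynomial in $\lambda$ of degree at most $3$ with four roots, so it is identically zero. Its coefficient of $\lambda^3$ is $N_3(x')$, whence $x'=0$. Its coefficient of $\lambda^2$ is then $N_2(y')$, whence $y'=0$. Its coefficient of $\lambda$ is then $-t'$, whence $t'=0$. Thus $S$ has no nonconstant four-term progression, and Lemma~\ref{lem:transfer} gives the exponent $(2/6)\cdot5=5/3$.
\end{proof}

\subsection{Isosceles right triangles}

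\begin{proof}[Proof of Theorem~\ref{thm:right}]
Let $g_1,\dots,g_{10}\in\F_5^2$ be the points in the table below, where $xy$ stands for $(x,y)$. The last row lists the first coordinates of those sums $g_j+g_{j'}$, with $j,j'<l$, whose second coordinate equals that of $2g_l$.
\[
\begin{array}{c|cccccccccc}
l&1&2&3&4&5&6&7&8&9&10\\ \hline
g_l&00&10&40&01&11&41&42&34&02&14\\
2g_l&00&20&30&02&22&32&34&13&04&23\\
&\emptyset&\{0\}&\{0,1,2\}&\emptyset&\{0\}&\{0,1,2\}&\emptyset&\{0,3,4\}&\{2,3,4\}&\{0,1,3,4\}
\end{array}
\]
The table shows that $g_j+g_{j'}\ne2g_l$ whenever $j,j'<l$. Consequently, if $g_j+g_{j'}=2g_l$ with $j,j'\le l$, then $j=j'=l$.

Let $S\subseteq(\F_5^2)^{10m}$ consist of the words in which each $g_l$ occurs exactly $m$ times. Suppose that $a,b,c\in S$ and $a+c=2b$. In each of the $m$ positions where $b$ has the letter $g_{10}$, so do $a$ and $c$, and this accounts for all their occurrences of $g_{10}$. Discarding these positions and repeating the argument with $g_9,\dots,g_1$ gives $a=b=c$. Since $|S|=(10m)!/(m!)^{10}=10^{10m-o(m)}$, Lemma~\ref{lem:transfer} with $k=20m$ gives an exponent that tends to $\log_510$ as $m\to\infty$.
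\end{proof}

\section{Avoiding kites}
\label{sec:kite}

In this section, $w$ always denotes a primitive vector in $\Z^2$, and $h(w)=\|w\|_\infty$ is its \emph{height}. There are at most $8h$ such vectors of height $h$.

Let $x,x',y,z\in[n]^2$ form a kite, and choose $w$ parallel to $y-z$. Both $y+z-2x$ and $x'-x$ are perpendicular to $w$, so there are integers $a,b,c$ with
\begin{equation}
\label{eqn:param}
2x'=2x+cw^\perp,\qquad 2y=2x+aw^\perp+bw,\qquad 2z=2x+aw^\perp-bw.
\end{equation}
Here $h(w)\le n$ and $|a|,|b|,|c|\le2n/h(w)$. We call $w$ a \emph{direction} of the kite. In particular, there are $O(n^5/h(w)^3)$ kites in $[n]^2$ with direction $w$.

\subsection{Kites in a torus}

Let $\T=\R/\Z$, and let $\T^{d\times2}$ be the group of $d\times2$ matrices over $\T$. For $\alpha\in\T^d$ and $v\in\Z^2$, write $\alpha\otimes v$ for the matrix with entries $\alpha_jv_l$. For a compact set $F\subseteq\T^{d\times2}$, let $|F|$ be its Haar measure and let $F^{+r}=F+[-r,r]^{d\times2}$. In view of \eqref{eqn:param}, we define $\kappa_w(F)$ to be the probability that all four points
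\begin{equation}
\label{eqn:torus-kite}
X,\qquad X+\gamma\otimes w^\perp,\qquad X+\alpha\otimes w^\perp+\beta\otimes w,\qquad X+\alpha\otimes w^\perp-\beta\otimes w
\end{equation}
lie in $F$, where $X\in\T^{d\times2}$ and $\alpha,\beta,\gamma\in\T^d$ are independent and uniform. The rows are independent, so $\kappa_w(F_1\times F_2)=\kappa_w(F_1)\kappa_w(F_2)$ when matrices are stacked vertically.

Our main task is to prove the following proposition.

\begin{prop}
\label{prop:torus}
There are positive integers $D$ and $C$ such that for all sufficiently large $T$ there is a compact set $E\subseteq\T^{D\times2}$ with $|E|\ge T^{-C}$ and
\[
\sum_w\frac{\kappa_w\big(E^{+T^{-C}}\big)}{h(w)^3}\lesssim\frac{|E|^4}{T}.
\]
\end{prop}

We begin with two facts about a random point on a closed line in $\T^2$.

\begin{lemma}
\label{lem:line}
Let $v\in\Z^2$ be primitive of height $h$, and let $t\in\T$ be uniform.
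\begin{enumerate}
\item If $0<r<1/(2h)$, then $tv\in[-r,r]^2$ with probability at most $2r/h$.
\item There is a random vector $\xi\in[-1/h,1/h]^2$, independent of $t$, such that $tv+\xi$ is uniform on $\T^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $tv\equiv e\pmod{\Z^2}$ with $e\in[-r,r]^2$. Then $e\cdot v^\perp$ is an integer of absolute value at most $2rh<1$, so $e=t'v$ for a real number $t'$ with $|t'|\le r/h$. As $v$ is primitive, $t\equiv t'\pmod1$. This proves (1).

For (2), we may assume by symmetry that $v=(h,v_2)$. Write $t=(s+j)/h$, where $s\in[0,1)$ and $j\in\{0,\dots,h-1\}$ are independent and uniform. Then $tv=(s,\,sv_2/h+jv_2/h)$ in $\T^2$, and $jv_2/h$ is uniform on $\frac1h\Z/\Z$ because $\gcd(h,v_2)=1$. So we may take $\xi=(0,u)$ with $u$ uniform on $[0,1/h)$.
\end{proof}

It follows that, at scales coarser than $1/h(w)$, the four points in \eqref{eqn:torus-kite} behave independently.

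\begin{lemma}
\label{lem:independent}
For every compact $F\subseteq\T^{d\times2}$ and every $w$ of height $h$, we have $\kappa_w(F)\le|F^{+2/h}|^4$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:line}(2) independently to each row of $\alpha\otimes w^\perp$, $\beta\otimes w$ and $\gamma\otimes w^\perp$. This changes each entry by at most $1/h$, and produces matrices $U_1,U_2,U_3$ such that $X,U_1,U_2,U_3$ are independent and uniform. The map
\[
(X,U_1,U_2,U_3)\mapsto(X,\;X+U_3,\;X+U_1+U_2,\;X+U_1-U_2)
\]
is a continuous surjective endomorphism of $(\T^{d\times2})^4$, so it preserves Haar measure. If the points in \eqref{eqn:torus-kite} lie in $F$, then the four points on the right lie in $F^{+2/h}$.
\end{proof}

\subsection{One range of heights}

The next lemma gives a set in which kites of height somewhat smaller than $1/\delta$ are rare. It also bounds the loss at all other heights.

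\begin{lemma}
\label{lem:block}
Let $d\ge1$, let $0<\delta,\eta\le1/100$, and put $\varepsilon=\eta^2\delta$. There is a compact set $E\subseteq\T^{d\times2}$ with $|E|\gtrsim\eta^6\delta^{2d}$ such that for every $w$ of height $h$,
\[
\frac{\kappa_w(E^{+\varepsilon})}{|E|^4}\lesssim
\begin{cases}
\eta^{d-24}(h\delta)^{-3d},&\text{if }h\le1/(20\delta),\\
\eta^{-24},&\text{if }h>1/(20\delta),\\
1,&\text{if }h\ge1/\varepsilon.
\end{cases}
\]
The implied constants depend only on $d$.
\end{lemma}

\begin{proof}
We identify $[-2\delta,2\delta]^{d\times2}$ with its image in the torus. Let $B=[-\delta,\delta]^{d\times2}$. For a real $d\times2$ matrix $X$, let $G(X)=X^{\mathsf T}X$ be its Gram matrix, regarded as a point of $\R^3$. Tile $\R^3$ by closed cubes of side $\eta^2\delta^2$. Choose a cube $\Gamma$ for which $E=B\cap G^{-1}(\Gamma)$ has the largest measure. Only $O(\eta^{-6})$ cubes meet $G(B)$, so $|E|\gtrsim\eta^6\delta^{2d}$.

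If $X\in E^{+3\varepsilon}$, then the entries of $X$ have absolute value at most $(1+3\eta^2)\delta\le2\delta$, and
\begin{equation}
\label{eqn:gram}
\operatorname{dist}(G(X),\Gamma)\lesssim\varepsilon\delta=\eta^2\delta^2.
\end{equation}
Hence $X/(1+3\eta^2)$ lies in $B$, and its Gram matrix lies in one of $O(1)$ cubes near $\Gamma$. By the choice of $\Gamma$, it follows that $|E^{+3\varepsilon}|\lesssim|E|$.

The last two bounds now follow from Lemma~\ref{lem:independent}, applied to $F=E^{+\varepsilon}$. Indeed, if $h\ge1/\varepsilon$, then $F^{+2/h}\subseteq E^{+3\varepsilon}$. If $h>1/(20\delta)$, then $F^{+2/h}$ lies in the image of $[-42\delta,42\delta]^{d\times2}$, so $|F^{+2/h}|\lesssim\delta^{2d}\lesssim\eta^{-6}|E|$.

Now let $h\le1/(20\delta)$. Suppose that the points in \eqref{eqn:torus-kite} lie in $E^{+\varepsilon}$, and let $X_1,\dots,X_4\in[-2\delta,2\delta]^{d\times2}$ be their representatives, in the order listed. Modulo $1$, we have
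\begin{equation}
\label{eqn:differences}
X_2-X_1\equiv\gamma\otimes w^\perp,\qquad X_3+X_4-2X_1\equiv2\alpha\otimes w^\perp,\qquad X_3-X_4\equiv2\beta\otimes w.
\end{equation}
Thus the vectors $(X_3+X_4-2X_1)w$ and $(X_3-X_4)w^\perp$ have integer entries. These entries have absolute value at most $16\delta h<1$, so both vectors vanish. By \eqref{eqn:gram}, the numbers $\|X_jw\|_2^2=w^{\mathsf T}G(X_j)w$ differ from one another by $O(h^2\eta^2\delta^2)$. The parallelogram law therefore gives
\[
\|(X_3-X_4)w\|_2^2=2\|X_3w\|_2^2+2\|X_4w\|_2^2-4\|X_1w\|_2^2\lesssim h^2\eta^2\delta^2.
\]
Since also $(X_3-X_4)w^\perp=0$, every entry of $X_3-X_4$ is $O(\eta\delta)$.

The three real matrices in \eqref{eqn:differences} have entries of absolute value at most $8\delta<1/(2h)$, and $X,\gamma,2\alpha,2\beta$ are independent and uniform. Applying Lemma~\ref{lem:line}(1) to each row, we obtain
\[
\kappa_w(E^{+\varepsilon})\lesssim\delta^{2d}\cdot(\delta/h)^d\cdot(\delta/h)^d\cdot(\eta\delta/h)^d=\delta^{8d}\eta^d(h\delta)^{-3d}.
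\]
Dividing by $|E|^4\gtrsim\eta^{24}\delta^{8d}$ gives the first bound.
\end{proof}

\subsection{All heights}

We now multiply together sets from Lemma~\ref{lem:block}. The dimensions are chosen so that the gain from the factor responsible for a given height outweighs the losses from all the others.

\begin{proof}[Proof of Proposition~\ref{prop:torus}]
Let $K=865$, and define integers $d_K,d_{K-1},\dots,d_1$ in turn by
\begin{equation}
\label{eqn:dimensions}
d_j=1+96K+3K\sum_{j<k\le K}d_k.
\end{equation}
Let $D=d_1+\dots+d_K$. These are absolute constants, and hence so are all the implied constants below.

Let $T\ge20$. For $k\in[K]$, let $E_k$ be given by Lemma~\ref{lem:block} with $d=d_k$, $\eta=T^{-4}$ and $\delta=\delta_k=1/(20T^k)$. The corresponding value of $\varepsilon$ is $\varepsilon_k=1/(20T^{k+8})\ge T^{-k-9}$. Put $E=E_1\times\dots\times E_K$. Since $|E_k|\gtrsim T^{-24-2kd_k}$, we may fix an integer $C\ge K+9$ such that $|E|\ge T^{-C}$ for all large $T$. As $T^{-C}\le\varepsilon_k$ for every $k$, we have
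\[
\frac{\kappa_w\big(E^{+T^{-C}}\big)}{|E|^4}\le R(w):=\prod_{k=1}^KR_k(w),\qquad\text{where }R_k(w)=\frac{\kappa_w(E_k^{+\varepsilon_k})}{|E_k|^4}.
\]

Fix $w$ of height $h$, and let $j$ be the least positive integer with $h\le T^j$. Then $h\ge T^{j-1}$, with strict inequality if $j\ge2$. Lemma~\ref{lem:block} gives the following bounds for $k\in[K]$.
\begin{itemize}
\item If $k\le j-10$, then $h\ge T^{k+9}\ge1/\varepsilon_k$, so $R_k(w)\lesssim1$.
\item If $j-9\le k\le j-1$, then $h>T^k=1/(20\delta_k)$, so $R_k(w)\lesssim T^{96}$.
\item If $k\ge j$, then $h\le1/(20\delta_k)$ and $h\delta_k\ge T^{j-1-k}/20$, so
\[
R_k(w)\lesssim T^{96-4d_k+3(k-j+1)d_k}=T^{96-d_k+3(k-j)d_k}.
\]
\end{itemize}
When $j\le K$, multiplying these bounds and using \eqref{eqn:dimensions} gives
\[
R(w)\lesssim T^{96K-d_j+3K\sum_{k>j}d_k}=T^{-1}.
\]
When $j>K$, the third case does not occur and the second occurs at most nine times, so $R(w)\lesssim T^{864}$. Therefore
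\[
\sum_w\frac{R(w)}{h(w)^3}\lesssim T^{-1}\sum_{h\le T^K}\frac1{h^2}+T^{864}\sum_{h>T^K}\frac1{h^2}\lesssim T^{-1}+T^{864-K}\lesssim T^{-1}.\qedhere
\]
\end{proof}

\subsection{Counting kites in the grid}

It remains to pull $E$ back to $[n]^2$, count the kites in the resulting set, and delete them.

\begin{proof}[Proof of Theorem~\ref{thm:kite}]
Let $D$ and $C$ be as in Proposition~\ref{prop:torus}. Let $n$ be large, and put
\[
T=n^{1/((5C+2)(D+1))},\qquad H=T^{4C+1},\qquad P=2HT^{C}.
\]
Let $E$ be the set given by the proposition, and let $\rho=|E|\ge T^{-C}$. Choose distinct primes $p_1,\dots,p_D\in[P,2P]$. Put $Q=p_1\cdots p_D$ and $\theta=(1/p_1,\dots,1/p_D)\in\T^D$. Since $H$ and $2P$ are at most $T^{5C+2}$, we have $HQ\le n$. Now choose $Y\in\T^{D\times2}$ uniformly at random, and let
\[
V=\{x\in[n]^2:\ Y+\theta\otimes(2x)\in E\}.
\]
Then $\mathbb E|V|=\rho n^2$. We claim that the expected number of kites in $V$ is $O(\rho^4n^5/T)$.

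The number of kites in the whole grid with a direction of height greater than $H$ is
\[
\lesssim\sum_{h>H}h\cdot\frac{n^5}{h^3}\lesssim\frac{n^5}{H}\le\frac{\rho^4n^5}{T}.
\]
So fix $w$ of height $h\le H$, and consider a kite given by \eqref{eqn:param}. The matrix $X=Y+\theta\otimes(2x)$ is uniform. The kite lies in $V$ exactly when the points in \eqref{eqn:torus-kite}, with $(\alpha,\beta,\gamma)=(a\theta,b\theta,c\theta)$, all lie in $E$. The probability $\pi_w(a,b,c)$ of this event does not depend on $x$, and depends on $a,b,c$ only modulo $Q$.

Suppose that $a,b,c$ are independent and uniform modulo $Q$. By the Chinese remainder theorem, $a\theta$, $b\theta$ and $c\theta$ are independent and uniform on $\prod_j(\frac1{p_j}\Z/\Z)$. Adding to each an independent uniform vector from $\prod_j[0,1/p_j)$ makes them uniform on $\T^D$. This changes each entry of the points in \eqref{eqn:torus-kite} by at most $2h/P\le T^{-C}$. Hence
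\[
\frac1{Q^3}\sum_{a,b,c\bmod Q}\pi_w(a,b,c)\le\kappa_w\big(E^{+T^{-C}}\big).
\]
As $n/h\ge Q$, the interval $[-2n/h,2n/h]$ meets each residue class modulo $Q$ in $O(n/(hQ))$ integers. Summing over $x,a,b,c$, we find that the expected number of kites in $V$ with direction $w$ is
\[
\lesssim n^2\,(n/h)^3\,\kappa_w\big(E^{+T^{-C}}\big).
\]
Summing over $w$ and applying Proposition~\ref{prop:torus} proves the claim.

Finally, let $c_0\in(0,1)$ be a small absolute constant, and put $\sigma=c_0T^{1/3}/(\rho n)$. We have $\sigma\le1$ because $\rho n\ge T^{-C}H\ge T$. Keep each point of $V$ independently with probability $\sigma$, and delete one point from each surviving kite. The remaining set is kite-free, and its expected size is at least
\[
\sigma\rho n^2-O(\sigma^4\rho^4n^5/T)=\big(c_0-O(c_0^4)\big)\,nT^{1/3}.
\]
For small enough $c_0$ this is $\Omega(nT^{1/3})$. Since $T$ is a fixed positive power of $n$, the theorem follows.
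\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

We finish with some questions that our results leave open.

\subsection{The true exponents}

It is not known whether $f_{\mathrm{sq}}(n)=n^{2-o(1)}$, or whether the upper bound \eqref{eqn:upper} can be improved by a power of $n$ for rhombi. By Lemma~\ref{lem:transfer}, exponentially larger progression-free subsets of $\F_5^k$ would immediately improve Theorems~\ref{thm:square} and~\ref{thm:right}. For three-term progressions, we understand that a construction of size $35^{k/3-o(k)}$ has been announced by Elsholtz, Pollak, Lipnik and Siebenhofer (see \cite{EPS}). We have not checked it, but it would raise the exponent in Theorem~\ref{thm:right} to $1.472\ldots$.

\subsection{Rectangles}

For rectangles in arbitrary orientation, the deletion method gives sets of size $n^{4/3-o(1)}$. Axis-parallel rectangles alone give the upper bound $O(n^{3/2})$ (see \cite{JNNS}). The set in Section~\ref{sec:rhombus} is periodic in the first coordinate, so it contains many rectangles. It would be interesting to know whether the exponent $4/3$ can be improved here too.

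\subsection{Isosceles triangles}

Our proof of Theorem~\ref{thm:kite} does not answer Erd\H{o}s's question itself. It relies on the convergence of $\sum_wh(w)^{-3}$, which allows us to discard the directions of large height. For isosceles triangles the corresponding sum is $\sum_wh(w)^{-2}$, to which every dyadic range of heights contributes about equally. Thus a power gain by this method would require control of heights up to $n^{1-o(1)}$.

\end{document}
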